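# The Complexity of Circumscription in Description Logics without the Finite Model Property

Claude

*Autonomous unpublished manuscript*

## Abstract

When only concept names are minimized or fixed, circumscription is known to be $\mathrm{NExp}^{\mathrm{NP}}$-complete in the description logics $\mathcal{ALCIO}$ and $\mathcal{ALCQO}$. For logics that combine inverse roles with counting, decidability has been proved, but the complexity has remained open. We show that satisfiability is 2NExp-complete for all logics from $\mathcal{ALCFI}$ to $\mathcal{SHOIQ}$, including $\mathcal{ALCQIO}$, and for the two-variable logic with counting $\mathrm{C}^2$. For $\mathcal{SROIQ}$, it is 3NExp-complete. The lower bounds need just one minimized concept name, and no fixed predicates, priorities or ABox. These results hold over arbitrary, countable and finite models. With empty TBoxes, $\mathcal{ALCQIO}$ is $\mathrm{NExp}^{\mathrm{NP}}$-complete. In data complexity, instance checking is $\Pi_2^p$-complete for all these logics.

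## 1. Introduction

Ontologies often describe classes whose members have certain properties by default, subject to exceptions. Circumscription (McCarthy, 1980) offers a direct way to express this in a description logic (DL). Exceptions are collected in abnormality predicates, and reasoning is confined to models in which these predicates are minimal. Bonatti, Lutz, and Wolter (2009) showed that this approach is decidable in expressive DLs if all roles are allowed to vary. Their main theorem states that satisfiability is then $\mathrm{NExp}^{\mathrm{NP}}$-complete for the logics from $\mathcal{ALC}$ to $\mathcal{ALCIO}$ and $\mathcal{ALCQO}$. With a bounded number of minimized and fixed predicates, it is $\mathrm{NP}^{\mathrm{NExp}}$-complete.

Their proof depends on the finite model property. It therefore excludes the combination of inverse roles and counting, which is present in $\mathcal{ALCQIO}$, in $\mathcal{SHIQ}$, and in the logics underlying OWL DL and OWL 2 DL. Decidability was later proved for $\mathcal{ALCFI}$ by Bonatti, Faella, Lutz, Sauro, and Wolter (2015), and for $\mathrm{C}^2$ by Lutz and Manière (2024), who state the complexity as an open problem.

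In this paper, we solve this problem. Our main result is that satisfiability is complete for nondeterministic doubly exponential time (2NExp) in every DL between $\mathcal{ALCFI}$ and $\mathcal{SHOIQ}$, and in $\mathrm{C}^2$. In $\mathcal{SRIQ}$ and $\mathcal{SROIQ}$, it is 3NExp-complete. The upper bounds allow arbitrary priorities and numbers coded in binary. We also show that two restrictions bring the complexity back to that of $\mathcal{ALC}$: taking the TBox to be empty, and taking it to be fixed.

The logics studied here behave differently from those with the finite model property. Bounding the number of minimized predicates does not help, as a single one gives the full complexity. The reason is that minimization preserves the domain, and the size of the domain alone can encode a doubly exponential computation. Moreover, a satisfiable concept may require an uncountable model, or a finite model of triply exponential size.

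Section 2 fixes notation and Section 3 gives two basic reductions. Section 4 proves the main result. Empty and fixed TBoxes are treated in Sections 5 and 6. Section 7 discusses related work, and Section 8 summarizes the results. Two technical proofs are given in the appendix.

## 2. Description Logics and Circumscription

We use standard DL syntax and semantics (Baader, Horrocks, Lutz, & Sattler, 2017). A knowledge base (KB) consists of a TBox, which includes any role axioms, and an ABox. We consider the following logics.

- $\mathcal{ALCFI}$ extends $\mathcal{ALC}$ with inverse roles and axioms $\mathsf{func}(r)$, stating that the possibly inverse role $r$ is a partial function.
- $\mathcal{ALCQIO}$ has inverse roles, qualified number restrictions and nominals. $\mathcal{SHOIQ}$ adds transitive roles and role hierarchies.
- $\mathcal{SROIQ}$ (Horrocks, Kutz, & Sattler, 2006) adds, in particular, regular sets of role inclusions $r_1\circ\dots\circ r_k\sqsubseteq r$. We write $\mathcal{SRIF}$ for its fragment that extends $\mathcal{ALCFI}$ with such inclusions.
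- $\mathrm{C}^2$ is first-order logic with two variables, equality, constants, unary and binary predicates, and counting quantifiers.

Numbers are coded in binary. We write $\#S$ for the cardinality of $S$, and call $\#\Delta^{\mathcal I}$ the *size* of an interpretation $\mathcal I$. The following is the concept circumscription of Bonatti et al. (2009).

**Definition 1** A *circumscription pattern* $\mathsf{CP}$ consists of disjoint finite sets $M$ and $F$ of *minimized* and *fixed* concept names, and a strict partial order $\prec$ on $M$. All other predicates *vary*. We write $\mathcal J<_{\mathsf{CP}}\mathcal I$ if

1. $\mathcal I$ and $\mathcal J$ have the same domain and agree on individual names and on $F$;
2. whenever $P\in M$ and $P^{\mathcal J}\not\subseteq P^{\mathcal I}$, some $Q\prec P$ has $Q^{\mathcal J}\subsetneq Q^{\mathcal I}$;
3. some $P\in M$ has $P^{\mathcal J}\subsetneq P^{\mathcal I}$ while $Q^{\mathcal J}=Q^{\mathcal I}$ for all $Q\prec P$.

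A *model* of the *circumscribed KB* (cKB) $\mathsf{Circ}_{\mathsf{CP}}(\mathcal K)$ is a model $\mathcal I$ of $\mathcal K$ such that no model $\mathcal J$ of $\mathcal K$ has $\mathcal J<_{\mathsf{CP}}\mathcal I$. A concept is *satisfiable* w.r.t. a cKB if it is non-empty in some model of the cKB. △

For $\mathrm{C}^2$ sentences $\varphi$ and $\psi$, we likewise call $\psi$ satisfiable w.r.t. $\mathsf{Circ}_{\mathsf{CP}}(\varphi)$ if it holds in some model of $\mathsf{Circ}_{\mathsf{CP}}(\varphi)$. Subsumption and instance checking are polynomially equivalent to unsatisfiability (Bonatti et al., 2009), as is circumscribed consequence in $\mathrm{C}^2$.

Unless stated otherwise, domains have arbitrary cardinality. This matters, because the Löwenheim–Skolem property fails.

**Example 2** Fix $A$, minimize $O$, and take the TBox
$$\mathsf{func}(f^-),\qquad \mathsf{func}(g^-),\qquad A\sqsubseteq\exists f.A,$$
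$$\top\sqsubseteq\exists u.(A\sqcap\forall f^-.\bot)\sqcap\exists u.O,\qquad \top\sqsubseteq\exists g.A\sqcup(\geqslant 2\,u\,O).$$
In every model, $A$ is infinite and $O$ is non-empty. One can shrink $O$ to a singleton exactly if the domain injects into $A$. Hence $(\geqslant 2\,u\,O)$ is satisfiable, but only in uncountable models. △

## 3. Basic Reductions

The first reduction of this section is used for the upper bounds, and the second for the lower bounds.

### 3.1 From Description Logics to $\mathrm{C}^2$

We use the known elimination of role inclusions by automata, followed by the standard first-order translation (Kazakov, 2008).

**Proposition 3** *From a $\mathcal{SROIQ}$ KB $\mathcal K$, one can compute in exponential time a $\mathrm{C}^2$ sentence $\varphi_{\mathcal K}$ such that*

1. *every model of $\mathcal K$ becomes a model of $\varphi_{\mathcal K}$ by interpreting fresh predicates;*
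2. *every model of $\varphi_{\mathcal K}$ becomes a model of $\mathcal K$ by enlarging the extensions of some role names.*

*For $\mathcal{SHOIQ}$, where only transitivity must be eliminated, polynomial time suffices.*

**Lemma 4** *Satisfiability w.r.t. cKBs reduces to satisfiability in circumscribed $\mathrm{C}^2$ without constants. The reduction preserves model sizes. It is polynomial for $\mathcal{SHOIQ}$ and $\mathrm{C}^2$, and exponential for $\mathcal{SROIQ}$.*

**Proof.** To test a concept $C$, add $A\sqsubseteq C$ to $\mathcal K$ for a fresh varying $A$, and test $A$ instead. The operations in Proposition 3 change nothing on which $<_{\mathsf{CP}}$ depends. So $A$ is satisfiable w.r.t. $\mathsf{Circ}_{\mathsf{CP}}(\mathcal K)$ iff $\exists x\,A(x)$ is satisfiable w.r.t. $\mathsf{Circ}_{\mathsf{CP}}(\varphi_{\mathcal K})$.

To remove a constant $a$, take a fresh fixed predicate $P_a$ and add $\exists^{=1}x\,P_a(x)$ to the circumscribed sentence. Replace $r(x,a)$ by $\exists y\,(P_a(y)\wedge r(x,y))$, and treat the other atoms containing $a$ in the same way. ❏

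### 3.2 Minimality and Missing Domain Sizes

A minimized concept name can test that a TBox has *no* model of the current size. Let $\mathcal T_0$ be a TBox, $\mathcal T_1$ a set of concept inclusions, and $O$ a concept name not occurring in $\mathcal T_0$. An *$O$-model* is a model of $\mathcal T_0\cup\mathcal T_1$ in which $O$ is a singleton. With fresh names $u$ and $Z$, put
$$\mathsf{Two}=\exists u.(O\sqcap Z)\sqcap\exists u.(O\sqcap\neg Z),$$
$$\mathcal T=\mathcal T_0\cup\{\top\sqsubseteq\exists u.O\}\cup\{C\sqsubseteq D\sqcup\mathsf{Two}\mid C\sqsubseteq D\in\mathcal T_1\}.$$
Let $\mathsf{CP}$ minimize $O$ and let everything else vary.

**Lemma 5** *Let $\kappa\ge2$ be a cardinal. Then $\mathsf{Two}$ is non-empty in some model of $\mathsf{Circ}_{\mathsf{CP}}(\mathcal T,\emptyset)$ of size $\kappa$ iff $\mathcal T_0$ has a model of size $\kappa$ and there is no $O$-model of size $\kappa$.*

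**Proof.** "Only if". Let $\mathcal I$ be such a model. Then $\mathcal I\models\mathcal T_0$ and $\#O^{\mathcal I}\ge2$. Suppose there is an $O$-model of size $\kappa$. Copy it onto $\Delta^{\mathcal I}$ so that its instance of $O$ lies in $O^{\mathcal I}$, and make $u$ the universal relation. This gives a model $\mathcal J<_{\mathsf{CP}}\mathcal I$ of $\mathcal T$, a contradiction.

"If". Take a model of $\mathcal T_0$ of size $\kappa$. Let $O$ contain two elements, let $Z$ contain just one of them, and make $u$ universal. Then $\mathsf{Two}$ holds everywhere, so $\mathcal T$ is satisfied. In a preferred model of $\mathcal T$, $O$ would be a singleton. Thus $\mathsf{Two}$ would be empty and that model would be an $O$-model, which is impossible. ❏

## 4. The Complexity of Reasoning with Inverse Roles and Counting

We first prove the upper bounds and then show that they are tight.

### 4.1 Upper Bounds

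Let $\varphi,\psi$ be $\mathrm{C}^2$ sentences without constants and let $\Sigma=M\cup F$. The *$\Sigma$-type* of an element is the set of predicates in $\Sigma$ that it satisfies. The *$\Sigma$-vector* of an interpretation is $\mathbf v=(v_t)_{t\subseteq\Sigma}$, where the cardinal $v_t$ counts the elements of $\Sigma$-type $t$. We express both the existence and the minimality of a model in terms of this vector.

#### 4.1.1 Describing the Vectors of Models

A *cardinality formula* is built with $\wedge$, $\vee$ and $\exists$ from equations between sums of variables and natural numbers. Its variables range over cardinals. It can express $x\le y$ by $\exists z\,(x+z=y)$, and $x\neq0$ by $1\le x$.

The following variant of a bound of Eisenbrand and Shmonin (2006) is proved in the appendix.

**Lemma 6** *Let $\mathbf a_1,\dots,\mathbf a_k\in\{0,1\}^d$ and let $w_1,\dots,w_k$ be cardinals. Then $\sum_iw_i\mathbf a_i=\sum_iw_i'\mathbf a_i$ for some cardinals $w_i'$ of which at most $5d^2$ are non-zero.*

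The next proof adapts the star types and colourings of Pratt-Hartmann (2005), and the kings and cyclic choice of witnesses of Grädel, Kolaitis, and Vardi (1997).

**Lemma 7** *Given $\varphi$ and a finite set $\Sigma$ of unary predicates, one can compute in exponential time a cardinality formula $\mathsf{Spec}_\varphi(\mathbf v)$ that holds exactly for the $\Sigma$-vectors of models of $\varphi$.*

**Proof.** We first bring $\varphi$ into the form
$$\forall x\forall y\,\beta(x,y)\ \wedge\ \bigwedge_h\forall x\,\big(P_h(x)\to\exists^{\bowtie_hc_h}y\,f_h(x,y)\big),\tag{NF}$$
where $\beta$ is quantifier-free and each $\bowtie_h$ is $=$ or $\le$. Write all quantifiers in terms of $\exists^{\ge k}$ with $k\ge1$. Take an innermost subformula $\exists^{\ge k}y\,\chi(x,y)$, up to exchanging the variables, and fresh predicates $P,P',f,f'$. Replace the subformula by $P(x)$ and add the universal closures of
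$$P'(x)\leftrightarrow\neg P(x),\qquad f(x,y)\to\chi(x,y),\qquad\chi(x,y)\to f'(x,y),$$
$$P(x)\to\exists^{=k}y\,f(x,y),\qquad P'(x)\to\exists^{\le k-1}y\,f'(x,y).$$
Repeat this, and finally add the remaining quantifier-free formula to $\beta$. The result has polynomial size and entails $\varphi$, and every model of $\varphi$ expands to a model of it. So assume that $\varphi$ has the form (NF), and put $c=1+\sum_hc_h$.

A *1-type* is a complete atomic description of one element $x$, and a *2-type* is one of two distinct elements $x,y$. Both are taken over $\Sigma$ and the predicates of $\varphi$. Let $\tau^-$ be the 2-type $\tau$ with $x$ and $y$ exchanged. Call $\tau$ an *arc* if it contains $P_h(x)$ and $f_h(x,y)$ for some $h$. An arc $\tau$ is *two-way* if $\tau^-$ is an arc too, and *one-way* otherwise. A 2-type $\tau$ is *silent* if neither $\tau$ nor $\tau^-$ is an arc. In a model of $\varphi$, at most $c$ arcs leave each element.

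A *colour* is a 1-type together with a number in $\{0,\dots,c^2\}$. Let $\Gamma$ be the set of colours. A 2-type *joins* two colours or elements if it gives $x$ and $y$ their respective 1-types and describes a two-element model of $\forall x\forall y\,\beta$.

A *frame* consists of

- a possibly empty structure that satisfies $\forall x\forall y\,\beta$ and has at most $4c\cdot\#\Gamma$ elements, called *kings*;
- a set $\Gamma_0\subseteq\Gamma$ in which any two colours, equal or not, are joined by a silent 2-type.

A *star* over a frame consists of a colour $\gamma\in\Gamma_0$, a 2-type $\tau_k$ joining $\gamma$ to $k$ for each king $k$, and a list of at most $c$ *entries*. An entry is a pair $(\tau,\gamma')$ with $\gamma'\in\Gamma_0$ and $\tau$ an arc joining $\gamma$ to $\gamma'$. We require the following.

- **(S1)** The colours in the two-way entries are distinct from each other and from $\gamma$.
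- **(S2)** Suppose $\gamma$ contains $P_h(x)$. Count the kings $k$ and the entries whose 2-type contains $f_h(x,y)$, and add one if $\gamma$ contains $f_h(x,x)$. The result is $\bowtie_hc_h$.

Give each star a cardinal as its weight, and consider the following conditions.

- **(W1)** For each $\gamma\in\Gamma_0$, the stars of colour $\gamma$ have total weight at least $3c$.
- **(W2)** For each two-way arc $\tau$ and all $\gamma,\gamma'\in\Gamma_0$, the stars of colour $\gamma$ with entry $(\tau,\gamma')$ have the same total weight as the stars of colour $\gamma'$ with entry $(\tau^-,\gamma)$.
- **(W3)** For each king $k$ in $P_h$, the number of its $f_h$-successors among the kings, plus the total weight of the stars with $f_h(y,x)\in\tau_k$, is $\bowtie_hc_h$.
- **(W4)** Each $v_t$ is the number of kings of $\Sigma$-type $t$ plus the total weight of the stars of $\Sigma$-type $t$. Moreover, $\sum_tv_t\ge1$.

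**Claim.** $\mathbf v$ is the $\Sigma$-vector of a model of $\varphi$ iff some frame and weights satisfy (W1)–(W4).

"Only if". Take a model with vector $\mathbf v$. Its graph of two-way arcs has degree at most $c$, so each element has at most $c^2$ others within distance two. Proceeding greedily along a well-order, extend the 1-types to colours so that distinct elements within distance two have different colours. Let $\Gamma_0$ contain the colours used at least $4c$ times. The elements of all other colours are the kings.

For $\gamma,\gamma'\in\Gamma_0$, choose $4c$ elements of each colour. If $\gamma\ne\gamma'$, there are $16c^2$ mixed pairs, and at most $8c^2$ arcs leave the chosen elements. If $\gamma=\gamma'$, there are $2c(4c-1)$ unordered pairs and at most $4c^2$ such arcs. In both cases some pair is silent, so we have a frame.

Each non-king determines a star, whose entries list its arcs to other non-kings. Let the weight of a star be the number of elements that determine it. Then (W1), (W3) and (W4) are immediate. By (S1), the pairs of type $\tau$ with colours $\gamma,\gamma'$ form a bijection between the two sets counted in (W2).

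"If". Take the kings together with as many copies of each star as its weight prescribes. Connect each copy to each king $k$ by its $\tau_k$. We assign 2-types to pairs of non-kings in three steps.

1. For each unordered pair $\{(\gamma,\tau,\gamma'),(\gamma',\tau^-,\gamma)\}$ with $\tau$ two-way, choose a bijection as provided by (W2), and give the matched pairs the type $\tau$. By (S1), no element is matched with itself and no pair is matched twice.
2. Using (W1), split each colour class into parts $0,1,2$ with at least $c$ elements each. For each $d$ in a part $j$ and each one-way entry $(\tau,\gamma')$ of $d$, choose $d'$ in part $j+1\bmod3$ of $\gamma'$ and give $(d,d')$ the type $\tau$. Avoid the elements already used for other entries of $d$, of which there are fewer than $c$. The cyclic order of the parts ensures that $d'\ne d$ and that $d'$ never chooses $d$.
3. Give each remaining pair a silent type that joins its colours.

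The resulting structure satisfies $\forall x\forall y\,\beta$. The arcs from a non-king to other non-kings correspond exactly to its entries. Hence the counting conjuncts hold at non-kings by (S2), and at kings by (W3). The vector is $\mathbf v$ by (W4). This proves the claim.

The number $d$ of total weights mentioned in (W1)–(W4) is exponentially bounded, and each is a sum of weights with coefficients $0$ or $1$. By Lemma 6, $5d^2$ stars suffice. A frame with this many stars is described by a bit string of exponential length. In time polynomial in that length, one can check the description and output (W1)–(W4) as a system of equations with slack variables, with coefficients $0$ or $1$ and constants in unary. Pad this system to a fixed format, and construct in exponential time a Boolean circuit for this computation.

The formula $\mathsf{Spec}_\varphi$ existentially quantifies the bit string, the gate values, the weights and the slack variables. It states that the gates are evaluated correctly, that the check succeeds, and that the output system holds. Each gate is described by a disjunction over its truth table. A product $y=b\cdot w$ of a coefficient bit and a variable is described by $(b=0\wedge y=0)\vee(b=1\wedge y=w)$. ❏

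#### 4.1.2 Deciding Minimality

For $\mathcal I$ and $\mathcal J$ with the same domain, let $z_{t,t'}$ count the elements of $\Sigma$-type $t$ in $\mathcal I$ and $t'$ in $\mathcal J$. Then $P^{\mathcal J}\subseteq P^{\mathcal I}$ iff the sum of all $z_{t,t'}$ with $P\in t'\setminus t$ is zero, and symmetrically for the converse inclusion. The relation $\mathcal J<_{\mathsf{CP}}\mathcal I$ is a Boolean combination of such inclusions. It is therefore expressed by a cardinality formula $\mathsf{Pref}(\mathbf z)$ of exponential size. Put
$$\mathsf{Move}(\mathbf v,\mathbf z,\mathbf v')=\bigwedge_t\Big(v_t=\sum_{t'}z_{t,t'}\Big)\wedge\bigwedge_{t'}\Big(v'_{t'}=\sum_tz_{t,t'}\Big),$$
$$\mathsf{Beat}(\mathbf v)=\exists\mathbf z\,\exists\mathbf v'\,\big(\mathsf{Move}(\mathbf v,\mathbf z,\mathbf v')\wedge\mathsf{Spec}_\varphi(\mathbf v')\wedge\mathsf{Pref}(\mathbf z)\big).$$
By Example 2, a single infinite value does not suffice for evaluating these formulas. Let $\ell=2^{\#\Sigma}$ and $\mathbb K=\mathbb N\cup\{\aleph_0,\dots,\aleph_{\ell-1}\}$.

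**Lemma 8** *$\psi$ is satisfiable w.r.t. $\mathsf{Circ}_{\mathsf{CP}}(\varphi)$ iff the following holds when all variables range over $\mathbb K$:*
$$\exists\mathbf v\,\big(\mathsf{Spec}_{\varphi\wedge\psi}(\mathbf v)\wedge\neg\mathsf{Beat}(\mathbf v)\big).\tag{$*$}$$

**Proof.** First let the variables range over all cardinals, and let $\mathcal I$ have vector $\mathbf v$. A model $\mathcal J<_{\mathsf{CP}}\mathcal I$ of $\varphi$ supplies witnesses for $\mathsf{Beat}(\mathbf v)$. Conversely, given witnesses $\mathbf z,\mathbf v'$, take a model $\mathcal J$ of $\varphi$ with vector $\mathbf v'$. Split the type classes of $\mathcal I$ according to the rows of $\mathbf z$, and those of $\mathcal J$ according to its columns. Identifying corresponding pieces gives $\mathcal J<_{\mathsf{CP}}\mathcal I$. Thus satisfiability is equivalent to $(*)$ over all cardinals.

Call a map on cardinals *tame* if it is monotone, fixes $\mathbb N$ pointwise, and maps infinite cardinals to infinite ones. A finite sum with an infinite summand equals its largest summand. Hence tame maps preserve sums, and so preserve the truth of cardinality formulas.

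Let $\kappa_0<\dots<\kappa_{k-1}$ be the infinite values in a vector $\mathbf v$, so that $k\le\ell$. Define a tame map $g$ into $\mathbb K$ by sending an infinite $\lambda$ to $\aleph_i$, where $i$ is greatest with $\kappa_i\le\lambda$, and to $\aleph_0$ if there is no such $i$. Define a tame map $g'$ on $\mathbb K$ by $g'(\aleph_i)=\kappa_{\min(i,k-1)}$, or as the inclusion if $k=0$. Then $g'(g(\mathbf v))=\mathbf v$. So a cardinality formula holds of $\mathbf v$ over all cardinals iff it holds of $g(\mathbf v)$ over $\mathbb K$. This transfers $(*)$ to $\mathbb K$.

For the other direction, argue in the same way with the inclusion of $\mathbb K$ and the tame map $\lambda\mapsto\min(\lambda,\aleph_{\ell-1})$. ❏

**Theorem 9 (Haase, 2014)** *Truth of $\exists^*\forall^*$-sentences of Presburger arithmetic is decidable in NExp.*

**Theorem 10** *Satisfiability w.r.t. cKBs is in 2NExp for $\mathrm{C}^2$ and $\mathcal{SHOIQ}$, and in 3NExp for $\mathcal{SROIQ}$. This holds over arbitrary, countable and finite models.*

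**Proof.** By Lemma 4, it suffices to treat $\mathrm{C}^2$ without constants. Code $\aleph_i\in\mathbb K$ by $i$, and $n\in\mathbb N$ by $\ell+n$. Addition on $\mathbb K$ then has a quantifier-free Presburger definition. After introducing variables for partial sums, every cardinality formula thus becomes an existential Presburger formula, with polynomial overhead. So $(*)$ becomes an $\exists^*\forall^*$-sentence of exponential size, and Theorem 9 applies.

For countable or finite models, evaluate $(*)$ over $\mathbb N\cup\{\aleph_0\}$ or $\mathbb N$. This is correct because, for a countable or finite vector, all witnesses used above can be taken countable or finite, respectively. ❏

### 4.2 Lower Bounds

We prove both lower bounds together. Let $\exp_1(n)=2^n$ and $\exp_2(n)=2^{2^n}$, and fix $e\in\{1,2\}$. Let $L$ be a language in 2NExp if $e=1$, and in 3NExp if $e=2$. We reduce $L$ to the question whether certain arithmetic progressions miss a natural number. We then realize these progressions as model sizes and apply Lemma 5.

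#### 4.2.1 From Computations to Arithmetic Progressions

The encoding by primes in the next proof follows Grädel (1989) and Haase (2014).

**Lemma 11** *There are a nondeterministic one-tape Turing machine $\mathcal M$ and a polynomial $q$ such that the following holds for all words $w$, with $n=q(|w|)$ and $N=\exp_e(n)$. On input $w\#1^n$, all runs of $\mathcal M$ use fewer than $N$ steps and cells. Each accepting run outputs a pair $(b,c)$ of natural numbers in binary. Finally, $w\in L$ iff $R_w\ne\mathbb N$, where*
$$R_w=\{c+k(N+b)\mid(b,c)\text{ is an output},\ k\in\mathbb N\}.$$

**Proof.** Apply the Cook–Levin construction to a machine for $L$. For a suitable polynomial $p$ and $E=\exp_e(p(|w|))\geq|w|$, it gives a 3-CNF $\Phi_w$ over variables $V_i$, $i<2^E$, that is satisfiable iff $w\in L$. Whether a given clause belongs to $\Phi_w$ is decidable in time polynomial in $E$.

By a theorem of Ingham (1937), there is a constant $i_0$ such that, for every $i\ge0$, some prime lies strictly between $(i+i_0)^3$ and $(i+i_0+1)^3$. Call the primes in this interval the *primes of $V_i$*. They have $O(E)$ bits.

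A number $x$ *refutes* the literal $V_i$ if some prime of $V_i$ does not divide $x$. It refutes $\neg V_i$ if some prime of $V_i$ divides $x$. Call $x$ *bad* if it refutes all three literals of some clause of $\Phi_w$.

Then $\Phi_w$ is satisfiable iff some number is not bad. Indeed, given a satisfying assignment, the product of all primes of true variables refutes only false literals, so it is not bad. Conversely, if $x$ is not bad, make $V_i$ true iff its least prime divides $x$. Then $x$ refutes every false literal, so each clause has a true literal.

The machine $\mathcal M$ guesses a clause of $\Phi_w$ and primes $p_1,p_2,p_3$ of its three variables. It verifies these guesses, using primality certificates (Pratt, 1975). It computes $m=Np_1p_2p_3$ and guesses $c<m$ such that $p_j$ divides $c$ iff the $j$-th literal is negative. It outputs $(m-N,c)$.

Every number congruent to such a $c$ modulo $m$ is bad. Every bad $x$ arises in this way, with $c=x\bmod m$. So $R_w$ is the set of bad numbers. The running time is polynomial in $E+\log N$, and is therefore below $N$ if $q$ is a sufficiently large multiple of $p+1$. ❏

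#### 4.2.2 From Arithmetic Progressions to Model Sizes

We first work with built-in counters. An *$N$-interpretation* is an interpretation with two functions $X,Y$ from its domain to $\{0,\dots,N-1\}$. A *counter TBox* is an $\mathcal{ALCFI}$ TBox that may also use the following, and their analogues for $Y$:

- concepts $X_{\min}$ and $X_{\max}$, which hold where $X=0$ and $X=N-1$;
- *counter axioms* "$r$ keeps $X$" and "$r$ raises $X$", which require $X(d')=X(d)$ and $X(d')=X(d)+1$, respectively, for all $(d,d')\in r^{\mathcal I}$.

We write $\mathsf{bij}(r,C,D)$ for the axioms $\mathsf{func}(r)$, $\mathsf{func}(r^-)$, $\exists r.\top\doteq C$ and $\exists r^-.\top\doteq D$. They say that $r$ is a bijection from $C$ onto $D$.

The first group of axioms builds a grid, in the manner of Tobies (2000):
$$\begin{aligned}
&\top\sqsubseteq\exists\mathsf{aux}.G&&&&(1)\\
&\mathsf{bij}(\mathsf{hor},\,G\sqcap\neg X_{\max},\,G\sqcap\neg X_{\min}),&&\mathsf{hor}\text{ raises }X\text{ and keeps }Y&&(2)\\
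&\mathsf{bij}(\mathsf{ver},\,G\sqcap\neg Y_{\max},\,G\sqcap\neg Y_{\min}),&&\mathsf{ver}\text{ raises }Y\text{ and keeps }X&&(3)\\
&G\sqcap X_{\min}\sqcap Y_{\min}\sqsubseteq O&&&&(4)
\end{aligned}$$
By (1)–(3), every pair of counter values is taken by the same non-zero number of elements of $G$. If $O$ is a singleton, this number is one by (4), and $G$ is an $N\times N$ grid.

The second group consists of the usual $\mathcal{ALCI}$ inclusions stating that the rows of the grid form an accepting run of $\mathcal M$ on $w\#1^n$. They have polynomial size, constrain only $G$, and express the following.

- Each cell has one tape symbol and at most one state. A marker propagated along $\mathsf{hor}$ excludes a second state in the same row.
- The bottom row is the initial configuration.
- A cell with a non-accepting state chooses an applicable transition. This determines the symbol above it, and the state and head position in the next row. Every other cell passes its symbol, and its accepting state if it has one, upwards.
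- Only the accepting state may occur in $\mathsf{Top}=G\sqcap Y_{\max}$.

We may assume that $\mathcal M$ leaves the bits $b_i$ and $c_i$ of weight $2^i$ of its output in cell $i$, where a blank stands for two zeros. Let the concepts $\mathsf{Bit}_b$ and $\mathsf{Bit}_c$ say that the respective bit is $1$.

The third group converts the output into a number of elements. It states that $G,S,Q,P_1,P_2$ partition the domain. With the abbreviations
$$P=P_1\sqcup P_2,\qquad U=(\mathsf{Top}\sqcap\mathsf{Bit}_c)\sqcup\big(S\sqcap\exists\mathsf{look}.(\mathsf{Top}\sqcap\mathsf{Bit}_b)\big),$$
it also contains
$$\begin{aligned}
&\mathsf{bij}(\mathsf{next},\,S\sqcap\neg X_{\max},\,S\sqcap\neg X_{\min}),&&\mathsf{next}\text{ raises }X&&(5)\\
&S\sqsubseteq\exists\mathsf{look}.\mathsf{Top},&&\mathsf{look}\text{ keeps }X&&(6)\\
&\mathsf{bij}(\mathsf{seed},\,Q,\,U),&&\mathsf{seed}\text{ keeps }X&&(7)\\
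&\mathsf{bij}(\mathsf{par}_1,\,P_1,\,(P\sqcup Q)\sqcap\neg X_{\min}),&&\mathsf{par}_1\text{ raises }X&&(8)\\
&\mathsf{bij}(\mathsf{par}_2,\,P_2,\,P\sqcap\neg X_{\min}),&&\mathsf{par}_2\text{ raises }X&&(9)
\end{aligned}$$
Lines (7)–(9) attach a tree with $2^i$ nodes to each element of $U$ with $X=i$.

Let $\mathcal S_0$ consist of (1)–(3) and all functionality and counter axioms. Let $\mathcal S_1$ consist of the remaining axioms of the three groups, all of which are concept inclusions.

**Lemma 12** *Over $N$-interpretations, the following hold.*

1. *The sizes of the models of $\mathcal S_0$ are exactly the cardinals $\kappa\ge N^2$.*
2. *The sizes of the $O$-models of $\mathcal S_0\cup\mathcal S_1$ are exactly the cardinals $N^2+c+k(N+b)$, where $(b,c)$ is an output of $\mathcal M$ and $k$ is any cardinal.*

**Proof.** Every model of $\mathcal S_0$ has $\#G\ge N^2$. Conversely, take one grid and any number of elements outside $G$. Let $\mathsf{aux}$ be universal, and let all roles other than $\mathsf{aux}$, $\mathsf{hor}$ and $\mathsf{ver}$ be empty. This proves Point 1.

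For Point 2, take an $O$-model. Its grid describes an accepting run with some output $(b,c)$. By (5), the number $k$ of elements of $S$ with $X=i$ does not depend on $i$, so $\#S=kN$. By (6) and (7), both $U$ and $Q$ have
$$\alpha_i=c_i+kb_i$$
elements with $X=i$. Let $\pi_i$ be the number of elements of $P$ with $X=i$. Lines (8) and (9) give $\pi_{N-1}=0$ and $\pi_{i-1}=2\pi_i+\alpha_i$ for $0<i<N$. Hence $\pi_i=\sum_{j>i}2^{j-i-1}\alpha_j$, and
$$\#Q+\#P=\sum_j\alpha_j+\sum_j(2^j-1)\alpha_j=\sum_j2^j\alpha_j=c+kb.$$
This calculation is also valid for infinite $k$. The domain has size $N^2+kN+c+kb$, as claimed.

Conversely, let an accepting run and a cardinal $k$ be given. Write the run on a grid. For each $i<N$, add $k$ elements of $S$ and $\alpha_i$ elements of $Q$ with $X=i$. For $i<N-1$, also add $\pi_{i+1}+\alpha_{i+1}$ elements of $P_1$ and $\pi_{i+1}$ elements of $P_2$ with $X=i$. Give all added elements $Y=0$. Let $\mathsf{aux}$ be universal, and let $\mathsf{look}$ send each element of $S$ to the top cell with the same value of $X$. For each counter value, the sets to be matched in (5) and (7)–(9) have equal sizes. So the required bijections exist. ❏

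The next lemma, proved in the appendix, removes the built-in counters. Put $\mu=1$ if $e=1$, and $\mu=2^n$ if $e=2$.

**Lemma 13** *One can compute in polynomial time TBoxes $\mathcal T_0,\mathcal T_1$ as in Section 3.2, formulated in $\mathcal{ALCFI}$ if $e=1$ and in $\mathcal{SRIF}$ if $e=2$, with the following property. The sizes of the models of $\mathcal T_0$, and of the $O$-models of $\mathcal T_0\cup\mathcal T_1$, are exactly $\mu$ times the respective sizes in Lemma 12.*

**Theorem 14** *Satisfiability w.r.t. cKBs is 2NExp-hard in $\mathcal{ALCFI}$ and 3NExp-hard in $\mathcal{SRIF}$, over arbitrary, countable and finite models. This holds even if the ABox is empty, one concept name is minimized, and all other predicates vary.*

**Proof.** Apply Lemma 5 to the TBoxes of Lemma 13. If $w\in L$, choose $x\in\mathbb N\setminus R_w$. Then $\mathcal T_0$ has a model of size $\mu(N^2+x)$, and there is no $O$-model of this size. So $\mathsf{Two}$ is satisfiable in a finite model.

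If $w\notin L$, then $R_w=\mathbb N$, so every finite size of a model of $\mathcal T_0$ is the size of an $O$-model. In particular, $\mathcal M$ has an output, and infinite values of $k$ give $O$-models of all infinite sizes. So $\mathsf{Two}$ is unsatisfiable. ❏

The number of minimized predicates is optimal, since circumscription with $M=\emptyset$ is classical reasoning. Theorems 10 and 14 together give our main result.

**Theorem 15** *Satisfiability w.r.t. cKBs is 2NExp-complete for $\mathrm{C}^2$ and for every DL between $\mathcal{ALCFI}$ and $\mathcal{SHOIQ}$. It is 3NExp-complete for every DL between $\mathcal{SRIF}$ and $\mathcal{SROIQ}$. Both statements hold over arbitrary, countable and finite models, and under any positive bound on $\#M+\#F$.*

The construction also shows how large finite models may have to be.

**Corollary 16** *For each $j$, there is an $\mathcal{ALCFI}$ cKB of size polynomial in $j$ w.r.t. which $\mathsf{Two}$ is satisfiable, but only in finite models of size at least $2^{2^{2^j}-1}$.*

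**Proof.** Use $e=1$ and $E=2^j$. Replace $\Phi_w$ by the unit clauses $\neg V_0,V_1,\dots,V_{2^E-1}$, with each literal repeated three times. This formula is satisfiable. Since $\mathcal M$ has an output, there are $O$-models of all infinite sizes. A number that is not bad is non-zero because of the first clause, and has at least $2^E-1$ distinct prime divisors because of the others. ❏

## 5. Circumscription with Empty TBoxes

The lower bound uses the TBox to account for every element of the domain. An ABox cannot do this, since isolated elements may be added to any of its models. This leads to a better upper bound.

**Theorem 17** *In $\mathcal{ALCQIO}$, satisfiability w.r.t. cKBs with empty TBox is $\mathrm{NExp}^{\mathrm{NP}}$-complete.*

**Proof.** Hardness holds already in $\mathcal{ALC}$ (Bonatti et al., 2009, Theorem 15). For the upper bound, let $\varphi$ be the standard translation of the ABox and let $\psi$ state that the given concept is non-empty. Remove constants as in Lemma 4. We show that if $(*)$ has a witness $\mathbf v$ over $\mathbb K$, then it has one with exponentially many bits.

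Put $\mathsf{Spec}_{\varphi\wedge\psi}$ into prenex form and extend $\mathbf v$ to a satisfying assignment. The true equations with finite sides form a linear system in the variables with finite values. Replace these values by a componentwise minimal solution below them. Minimal solutions over $\mathbb N$ have bit size polynomial in the size of the system (Pottier, 1991). True equations with infinite sides remain true, as the infinite values are unchanged. Since the formula has no negation, we obtain a vector $\mathbf v_0\le\mathbf v$ with exponentially many bits that satisfies $\mathsf{Spec}_{\varphi\wedge\psi}$.

Suppose that $\mathsf{Beat}(\mathbf v_0)$ holds. Then $\varphi$ has models $\mathcal J<_{\mathsf{CP}}\mathcal I$ where $\mathcal I$ has vector $\mathbf v_0$. Write $\mathbf v=\mathbf v_0+\boldsymbol\delta$. For each $t$, add to both models the same $\delta_t$ new elements of $\Sigma$-type $t$, without role edges. None of them satisfies a predicate $P_a$, because $\mathbf v$ and $\mathbf v_0$ both give $P_a$ one element. The truth of concepts at old elements is unchanged, so both extensions satisfy $\varphi$. They are still related by $<_{\mathsf{CP}}$. Thus $\mathsf{Beat}(\mathbf v)$ holds, a contradiction.

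The algorithm guesses $\mathbf v_0$ and evaluates $\mathsf{Spec}_{\varphi\wedge\psi}(\mathbf v_0)$ and $\mathsf{Beat}(\mathbf v_0)$. Both translate into existential Presburger sentences of exponential size. Existential Presburger arithmetic is in NP (Borosh & Treybig, 1976), so two oracle calls suffice. ❏

## 6. Circumscription with Fixed TBoxes

We now consider data complexity. The TBox or $\mathrm{C}^2$ sentence, the pattern and the query concept are fixed. The input is an ABox of assertions $A(a)$ and $r(a,b)$ over their predicates. As in the work of Lutz, Manière, and Nolte (2023), distinct individual names denote distinct elements in this section.

**Theorem 18** *Instance checking w.r.t. cKBs is $\Pi_2^p$-complete in data complexity for $\mathrm{C}^2$ and for every DL between $\mathcal{ALC}$ and $\mathcal{SROIQ}$.*

**Proof.** Hardness in $\mathcal{ALC}$ is due to Lutz et al. (2023). For the upper bound, translate the TBox by Proposition 3, whose two operations preserve the ABox assertions. Represent the queried individual and each constant $a$ by a fixed singleton predicate $P_a$, with $P_a(a)$ in the ABox. It then suffices to show, for fixed constant-free sentences $\varphi$ and $\psi$, that satisfiability of $\psi$ w.r.t. $\mathsf{Circ}_{\mathsf{CP}}(\varphi\wedge\mathcal A)$ is in $\Sigma_2^p$. Let $n$ be the number of individual names in $\mathcal A$.

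For $\chi\in\{\varphi,\varphi\wedge\psi\}$, take its normal form (NF). A *$\chi$-core* is a structure on the individual names that satisfies $\mathcal A$ and $\forall x\forall y\,\beta$, and in which each element of $P_h$ has at most $c_h$ successors under $f_h$. The *label* of a core element consists of its 1-type and, for each $P_h$ in that type, its number $j_h$ of $f_h$-successors in the core. There are constantly many labels. Let $\mathbf p(\mathcal D)$ count the elements of each label in a core $\mathcal D$.

Using a fresh unary predicate for each label, write a fixed $\mathrm{C}^2$ sentence stating the following:

- labels are disjoint and imply their 1-types;
- $\beta$ holds for all pairs that are not both labelled;
- unlabelled elements satisfy the counting conjuncts;
- each labelled element of $P_h$ has $\bowtie_h(c_h-j_h)$ unlabelled $f_h$-successors.

This sentence does not constrain the edges between distinct labelled elements. In any of its models, we may therefore overwrite the labelled part by any core with the same label counts, and obtain a model of $\chi\wedge\mathcal A$. Conversely, every model of the normal form and $\mathcal A$ satisfies the sentence once its core is labelled. By Lemma 7, there is thus a fixed cardinality formula $\mathsf{Ext}_\chi$ such that $\mathsf{Ext}_\chi(\mathbf p(\mathcal D),\mathbf v)$ holds iff $\mathcal D$ extends to a model of the normal form whose unnamed elements have $\Sigma$-vector $\mathbf v$.

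For cores $\mathcal D,\mathcal D'$, let $\mathbf q(\mathcal D,\mathcal D')$ count the names with each pair of $\Sigma$-types in the two cores. Put
$$\mathsf{Beat}'(\mathbf p',\mathbf q,\mathbf v)=\exists\mathbf z\,\exists\mathbf v'\,\big(\mathsf{Move}(\mathbf v,\mathbf z,\mathbf v')\wedge\mathsf{Ext}_\varphi(\mathbf p',\mathbf v')\wedge\mathsf{Pref}(\mathbf q+\mathbf z)\big).$$
Apply the proof of Lemma 8 to the unnamed elements. It shows that $\psi$ is satisfiable iff there are a $(\varphi\wedge\psi)$-core $\mathcal D$ and a vector $\mathbf v$ over $\mathbb K$ such that
$$\mathsf{Ext}_{\varphi\wedge\psi}(\mathbf p(\mathcal D),\mathbf v)\quad\text{and, for all $\varphi$-cores $\mathcal D'$,}\quad\neg\mathsf{Beat}'(\mathbf p(\mathcal D'),\mathbf q(\mathcal D,\mathcal D'),\mathbf v).$$

It remains to bound $\mathbf v$. Code $\mathbb K$ in $\mathbb N$ and eliminate the quantifiers of the two fixed formulas. They become Boolean combinations of congruences modulo a fixed number and of inequalities $\lambda(\mathbf v)\le\rho$. Here $\lambda$ is one of finitely many linear forms, and $\rho$ is a fixed affine function of the other arguments. These arguments are $O(n)$, so $|\rho|\le B$ for some $B=O(n)$.

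For all cores simultaneously, the truth values are therefore determined by the residues of $\mathbf v$ and by the values $\lambda(\mathbf v)$ truncated to $[-B-1,B+1]$. Prescribing these data gives a linear system with constantly many variables and constraints, and with numbers of $O(\log n)$ bits. If it is solvable, it has a solution whose bit size is polynomial in $\log n$. So we can guess $\mathcal D$ and $\mathbf v$, universally choose $\mathcal D'$, and evaluate two fixed quantifier-free formulas. ❏

## 7. Related Work

The framework and the bounds that we extend are those of Bonatti et al. (2009), who also use a minimized concept name to simulate a nominal. Bonatti et al. (2015) proved decidability for $\mathcal{ALCFI}$. Lutz and Manière (2024) extended the $\mathrm{NExp}^{\mathrm{NP}}$ bound to two-variable logic without counting. They proved decidability for $\mathrm{C}^2$ by a reduction to Boolean algebra with Presburger arithmetic. The idea of deciding minimality by arithmetic on cardinalities is thus present in earlier work.

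Kopczyński and Tan (2015) proved that the finite spectra of $\mathrm{C}^2$ sentences are semilinear. Benedikt, Lu, and Tan (2025) obtained representations of exponential size for the cardinality vectors of finite models. Theirs is the closest result to Lemma 7, and for finite models it offers another route to the upper bound via Theorem 9. Lemmas 7 and 8 also cover all infinite cardinalities, which is necessary by Example 2. Section 6 parallels the NP bound of Pratt-Hartmann (2009) on the data complexity of classical satisfiability in $\mathrm{C}^2$.

Obtaining hardness from unions of arithmetic progressions goes back to Stockmeyer and Meyer (1973). Grädel (1989) and Haase (2014) use residues modulo primes for lower bounds in Presburger arithmetic. Our grid follows Tobies (2000), and the doubly exponential counters follow Kazakov (2008). The new steps in the lower bound are Lemma 12, which turns the outputs of a machine into exact model sizes, and Lemma 5, which detects a missing size with one minimized concept name.

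## 8. Conclusions and Perspectives

We have determined the complexity of concept circumscription for the standard expressive DLs with inverse roles and counting, and for $\mathrm{C}^2$. Table 1 compares the results with the earlier ones. In addition, $\mathcal{ALCQIO}$ with empty TBoxes is $\mathrm{NExp}^{\mathrm{NP}}$-complete, and instance checking has $\Pi_2^p$-complete data complexity in every row.

| Logics | $\#M+\#F$ bounded | Unrestricted | Source |
|---|---|---|---|
| $\mathcal{ALC}$ to $\mathcal{ALCIO}$, $\mathcal{ALCQO}$ | $\mathrm{NP}^{\mathrm{NExp}}$ | $\mathrm{NExp}^{\mathrm{NP}}$ | Bonatti et al. (2009) |
| $\mathcal{ALCFI}$ to $\mathcal{SHOIQ}$, and $\mathrm{C}^2$ | **2NExp** | **2NExp** | Theorem 15 |
| $\mathcal{SRIF}$ to $\mathcal{SROIQ}$ | **3NExp** | **3NExp** | Theorem 15 |

Table 1: Completeness results for satisfiability w.r.t. cKBs.

Conjunctive query answering in these logics is not covered by our method, since the negation of such a query need not be expressible in $\mathrm{C}^2$. It would also be useful to find syntactic classes of TBoxes for which the padding argument of Section 5 remains valid.

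## Appendix A. Proofs Deferred from Section 4

**Proof of Lemma 6.** We treat the infinite and the finite weights separately. For each coordinate to which some infinite weight contributes, retain one largest such weight. Set the other infinite weights to zero. This retains at most $d$ weights and does not change the sum of the infinite part.

For the finite part, choose a representation of its sum with natural weights and with support of least size $s$. The sums $\sum_{i\in I}\mathbf a_i$, for subsets $I$ of the support, take at most $(s+1)^d$ values. If $2^s>(s+1)^d$, two distinct subsets have the same sum. Removing their intersection gives disjoint sets $I,J$ with equal sums and, say, $I\ne\emptyset$. Subtract the least weight on $I$ from all weights on $I$, and add it to all weights on $J$. This preserves the sum and shrinks the support, a contradiction.

Hence $s\le d\log_2(s+1)\le2d\sqrt s$, so $s\le4d^2$. In total, at most $d+4d^2\le5d^2$ weights are non-zero. ❏

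**Proof of Lemma 13.** Let $e=1$. Represent $X$ in binary by concept names $X_0,\dots,X_{n-1}$, so that $X_{\min}$ and $X_{\max}$ are conjunctions of literals. Replace a counter axiom for $r$ and $X$ by
$$D_i\sqsubseteq\forall r.X_i,\qquad\neg D_i\sqsubseteq\forall r.\neg X_i\qquad(i<n).$$
For "keeps", take $D_i=X_i$. For "raises", take $D_i=\neg\big(X_i\leftrightarrow(X_0\sqcap\dots\sqcap X_{i-1})\big)$ and add $\exists r.\top\sqsubseteq\neg X_{\max}$. Treat $Y$ in the same way. This turns $\mathcal S_0,\mathcal S_1$ into the required $\mathcal T_0,\mathcal T_1$.

Now let $e=2$. We replace each element by a chain of $2^n$ elements that store the bits of its counters. The TBox $\mathcal T_0$ contains an $n$-bit position counter $W$, implemented as above, and the axioms
$$\mathsf{bij}(t,\neg W_{\max},\neg W_{\min}),\qquad t\text{ raises }W,$$
for a fresh role $t$. These partition the domain into $t$-chains $d_0,\dots,d_{2^n-1}$. Call $d_0$ the *head* of its chain and put $H=W_{\min}$.

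Put all functionality axioms of $\mathcal S_0$ into $\mathcal T_0$, together with axioms restricting the domain and range of every role of $\mathcal S_0\cup\mathcal S_1$ to $H$. For each concept inclusion $C\sqsubseteq D$ in $\mathcal S_i$, put $H\sqcap C\sqsubseteq D$ into $\mathcal T_i$. All further axioms go into $\mathcal T_0$. We give them for $X$, and those for $Y$ are analogous.

A concept name $B_X$ holds at $d_j$ iff bit $j$ of $X(d_0)$ is $1$. Treat $X_{\min}$ and $X_{\max}$ as concept names and add
$$X_{\min}\doteq\neg B_X\sqcap\forall t.X_{\min},\qquad X_{\max}\doteq B_X\sqcap\forall t.X_{\max},$$
$$\mathsf{Flip}_X\doteq H\sqcup\exists t^-.(\mathsf{Flip}_X\sqcap B_X).$$
As chains are finite, $X_{\min}$ and $X_{\max}$ have their intended meaning at heads. The concept $\mathsf{Flip}_X$ holds at $d_j$ iff all lower bits are $1$.

For each role $r$ in a counter axiom, add the following inclusions, where the indexed roles are fresh and $i<n$:
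$$t\sqsubseteq t_0,\qquad t_i\circ t_i\sqsubseteq t_{i+1},\qquad r\sqsubseteq r_0,\qquad r_i\sqsubseteq r_{i+1},\qquad t_i^-\circ r_i\circ t_i\sqsubseteq r_{i+1}.$$
They are acyclic and hence regular. No functional role occurs on a right-hand side, so functional roles are simple, as $\mathcal{SROIQ}$ requires. By induction on $i$, in the least solution $t_i$ moves $2^i$ steps along a chain, and
$$r_i=\{(d_j,d'_j)\mid(d_0,d'_0)\in r,\ j<2^i\}.$$
Every model contains these pairs. Replace a counter axiom for $r$ and $X$ by
$$D\sqsubseteq\forall r_n.B_X,\qquad\neg D\sqsubseteq\forall r_n.\neg B_X.$$
For "keeps", take $D=B_X$. For "raises", take $D=\neg(B_X\leftrightarrow\mathsf{Flip}_X)$ and add $\exists r.\top\sqsubseteq\neg X_{\max}$.

Given a model of $\mathcal T_0$, restrict it to the heads and read the counter values off the chains. The old roles connect only heads, so old concepts keep their truth values there. The counter axioms hold because $r_n$ links all corresponding bits. We thus obtain an $N$-interpretation that satisfies $\mathcal S_0$, and that satisfies $\mathcal S_1$ if the given model satisfies $\mathcal T_1$. In the latter case (4) places a head in $O$, so a singleton $O$ remains a singleton.

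Conversely, given an $N$-interpretation satisfying $\mathcal S_0$, make each element the head of a chain that stores its counter values. Interpret the indexed roles by the least solution, and leave $O$ unchanged. The result satisfies $\mathcal T_0$, and it satisfies $\mathcal T_1$ if the given interpretation satisfies $\mathcal S_1$. In both directions, the sizes differ by the factor $2^n$. ❏
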